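\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Matrix models for free compositions of subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the standard invariants of the subfactors which come from finite dimensional commuting squares. Our main result is that this class is closed under free composition, so that it contains all the Fuss-Catalan invariants built from subfactors of index at most $4$. We also determine exactly which diagonal and Bisch-Haagerup invariants belong to it. The main tool is a generic one-parameter deformation of a tensor product of matrix models.
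\end{abstract}

\maketitle

\section*{Introduction}

The basic construction method for subfactors of the hyperfinite ${\rm II}_1$ factor starts from a finite dimensional commuting square, or Markov cell. The cell is a finite amount of data, while the standard invariant that it produces is in general an infinite object. One would like to know which standard invariants appear in this way. We refer to Popa \cite[\S6]{po3} and to Nicoar\u a and Popa \cite{npo} for this circle of questions.

The results obtained so far are of two kinds:
\begin{enumerate}
\item Constructions. All finite depth invariants appear \cite{po1}. So do those of the compact quantum groups having a matrix model \cite{ban}, \cite{bb1}, some group-type invariants \cite{bur}, and the Temperley-Lieb invariants at certain indices \cite{bca}, \cite{bn1}. Suitable finite intersections of examples are again examples \cite{nic}.

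\item Obstructions. The dimensions of the bimodules must satisfy arithmetic conditions \cite{bn2}, \cite{npo}, and only countably many weighted principal graphs can appear \cite{npo}. As a consequence, some amenable invariants of index $8$, attached to Grigorchuk groups, do not come from Markov cells \cite{npo}.
\end{enumerate}

Absent from the first list is the main general source of infinite depth invariants, namely the free composition of Bisch and Jones \cite{bj1}, \cite{bj2}. Vaes proved by a Baire category argument that two hyperfinite subfactors can always be put in free position \cite{vae}, but this argument produces no finite dimensional data. We prove here:

\medskip

\noindent {\bf Theorem A.} {\em The free composition of two standard invariants comes from a Markov cell if and only if both of them do. In particular, any free composition of finitely many finite depth invariants comes from a Markov cell.}

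\medskip

The smallest case with index above $4$ is the Fuss-Catalan invariant $A_3*A_4$, of index $3+\sqrt5$. Together with the classification of small index subfactors, the theorem shows that every irreducible standard invariant of index at most $21/4$ comes from a Markov cell, with the possible exception of the Temperley-Lieb ones of index greater than $4$. The same proof shows that a free product of compact quantum groups having inner faithful matrix models has such a model too. Such models were previously found for certain specific free quantum groups \cite{bcf}.

Our second result answers the realization question for the subfactors built from groups.

\medskip

\noindent {\bf Theorem B.} {\em Consider a diagonal or Bisch-Haagerup subfactor, with group $G$ and obstruction $\omega\in H^3(G,\mathbb T)$. Its standard invariant comes from a Markov cell if and only if $G$ embeds into some $U_n$ and $\omega$ is inflated from a finite quotient of $G$.}

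\medskip

This gives an explicit irreducible amenable invariant of index $6$, of polynomial growth, which comes from no Markov cell. The two theorems do not describe the whole class, and they give no new information on the Temperley-Lieb invariants.

The guiding principle is that a Markov cell is to a standard invariant what a faithful unitary representation is to a discrete group. Theorem A is then an analogue of the theorem of Nisnevich and Shalen on the linearity of free products \cite{nis}, \cite{sha}. From their proof we borrow the idea of conjugating one factor by a generic matrix and looking at the top degree term. For tensor categories this top term is a product of operators of unbounded size, and the difficulty is to make all of them invertible at once. We achieve this with a version of the transfer matrices of Banica, Franz and Skalski \cite{bfs}. Twisting a tensor product of matrix models by generic phases is also the method of Banica and Bichon in \cite{bb2}, where the outcome is virtually abelian rather than free.

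Sections 1--2 set up the matrix models and their normal form, section 3 relates them to Markov cells, and sections 4--5 contain the proofs of Theorems A and B.

\section{Matrix models}

By \emph{category} we mean a rigid $C^*$-2-category with finitely many objects, called colours, which has simple units, direct sums, subobjects, and countably many simple 1-morphisms up to isomorphism. Any two colours are assumed to be joined by a nonzero 1-morphism. We write $\C=\oplus_{ab}\C_{ab}$, with units $1_a\in\C_{aa}$, and we abbreviate $x\otimes y$ to $xy$. A \emph{tensor category} is a category with one colour. Two tensor categories are Morita equivalent when they appear as corners $\C_{aa},\C_{bb}$ of the same category.

For $x\in\C_{ab}$ we denote by $r_x:1_b\to\bar xx$ and $\bar r_x:1_a\to x\bar x$ a standard solution of the conjugate equations, so that $r_x^*r_x=\bar r_x^*\bar r_x=d(x)$. Direct sums and tensor products of standard solutions are standard \cite{lro}.

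Given a nonempty finite set $I$, let $\M=\Hilb^I$ be the $C^*$-category of finite dimensional $I$-graded Hilbert spaces. Its simple objects are identified with the elements of $I$. All functors are linear and preserve adjoints. Thus a functor $F:\M\to\M$ is just a finite family of finite dimensional Hilbert spaces $F_{ji}=\Hom(j,F(i))$, and a natural transformation is a family of linear maps. The graph of $F$ has $\dim F_{ji}$ edges from $i$ to $j$. For a natural transformation $s$, the symbols $sF$ and $Fs$ have their usual meaning.

A weight $\mu:I\to(0,\infty)$ defines traces $\Tr_m(s)=\sum_i\mu_i\Tr(s_i)$ on the algebras $\End(m)$, and hence scalar products $\Tr(t^*s)$ on all the morphism spaces.

\begin{definition}\label{action}
An action of $\C$ on $\M=\Hilb^I$ is a unitary tensor functor $x\to F_x$ from $\C$ to the functors $\M\to\M$. We write $xm=F_x(m)$. The action is called tracial if there is a weight on $I$ such that, for all $x,m$ and all $s\in\End(xm)$,
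$$\Tr_{xm}(s)=\Tr_m(E_x(s)),\qquad\text{where}\qquad E_x(s)=(r_x^*\otimes1_m)(1_{\bar x}\otimes s)(r_x\otimes1_m).$$
\end{definition}

An action splits $I$ into nonempty subsets $I_a$, one for each colour, and $\M$ into the corresponding summands $\M_a$. The trace condition passes to direct sums, subobjects and tensor products of objects $x$, so it is enough to check it on generators and their conjugates. It says that the Frobenius isomorphisms $\Hom(xm,n)\simeq\Hom(m,\bar xn)$ are unitary.

\begin{definition}\label{model}
Fix a tracial action of $\C$ on $\M$.
\begin{enumerate}
\item A connection is a unitary module functor $\Lambda:\M\to\M$. That is, $\Lambda$ comes with unitaries $W_x:F_x\Lambda\to\Lambda F_x$, natural in $x$, such that $W_{xy}=(W_xF_y)(F_xW_y)$.

\item A natural transformation $s:F_x\to F_y$ is flat if $W_y(s\Lambda)=(\Lambda s)W_x$.

\item The pair $(\M,\Lambda)$ is a matrix model for $\C$ if every flat natural transformation comes from a morphism of $\C$.
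\end{enumerate}
\end{definition}

The morphisms of $\C$ are flat, by naturality. Connections preserve the summands $\M_a$, they can be added and composed, and $\id_\M$ is a connection. A transformation which is flat for a connection is flat for each of its direct summands.

\begin{lemma}\label{basic}
Let $\Lambda$ be a connection.
\begin{enumerate}
\item $(\M,\Lambda)$ is a matrix model if and only if the graph of $\Lambda$ is connected on each $I_a$, and there is no nonzero flat $F_{1_a}\to F_x$ with $x$ simple and not a unit.

\item The adjoint functor $\bar\Lambda$ is a connection too, and the unit $R:\id\to\bar\Lambda\Lambda$ of the adjunction is a module transformation.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $r_x,\bar r_x$ are flat, Frobenius reciprocity applies to flat transformations. By semisimplicity it is then enough to look at the flat $F_{1_a}\to F_x$ with $x$ simple. For $x=1_a$ these are the functions on $I_a$ which are constant along the edges of the graph.

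(2) We normalize the adjunction $\Hom(\Lambda m,n)\simeq\Hom(m,\bar\Lambda n)$ so that it is unitary. The adjoint of a module functor is a module functor, and the unit is a module transformation \cite[\S7.12]{egn}. The module structure of $\bar\Lambda$ is given by
$$\Hom(m,x\bar\Lambda n)\simeq\Hom(\Lambda\bar xm,n)\simeq\Hom(\bar x\Lambda m,n)\simeq\Hom(m,\bar\Lambda xn).$$
The action being tracial, these three maps are unitary. So the structure is unitary.
\end{proof}

There are two basic families of examples.

\begin{proposition}\label{examples}
The following tensor categories have matrix models:
\begin{enumerate}
\item The unitary fusion categories.

\item The categories $\Rep(G)$, where $G$ is a compact quantum group whose Hopf $*$-algebra $\mathcal O(G)$ has an inner faithful $*$-representation $\pi:\mathcal O(G)\to M_K(\mathbb C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
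(1) Let $\M=\C$, with its standard trace, and let $\Lambda$ be the right multiplication by the sum of the simple objects. A flat $s$ satisfies $s_{mz}=s_m\otimes1_z$, so it comes from $s_1$.

(2) Finite dimensional $*$-representations factor through the Kac quotient \cite{sol}, so $G$ is of Kac type, and its fibre functor is a tracial action on $\M=\Hilb$. Take $\Lambda=\mathbb C^K$, and let $W_u$ be $(\id\otimes\pi)(u)$ followed by the flip. By \cite{bb1}, $\pi$ is inner faithful precisely when the intertwiners of the matrices $(\id\otimes\pi)(u)$ are those of $G$, which is our condition.
\end{proof}

A matrix model for $\C$ restricts to a matrix model for any full subcategory, on any subset of the colours. In the other direction, we have:

\begin{proposition}\label{morita}
If one corner $\C_{00}$ has a matrix model, then so does $\C$. Thus the existence of a matrix model is a Morita invariant.
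\end{proposition}

\begin{proof}
Let $(\M_0,\Lambda)$ be a model for $\C_{00}$. Choose nonzero objects $Y_a\in\C_{a0}$, with $Y_0=1_0$, and consider the Q-systems $Q_a=\bar Y_aY_a$. The functor $x\to\bar Y_axY_b$ identifies $\C_{ab}$ with the category of $Q_a$-$Q_b$ bimodules in $\C_{00}$, see \cite{chj}. Hence $\C$ acts by relative tensor products on $\M=\oplus_a\M_a$, where $\M_a$ is the category of left $Q_a$-modules in $\M_0$. The free modules are the objects $Y_am$, and the object underlying a module $n$ is $\bar Y_an$. Every module is a summand of a free one, so $\M$ has finitely many simple objects. Being a unitary module functor, $\Lambda$ preserves modules and relative tensor products, so it extends to a unitary module functor on $\M$.

For $n\in\M_a$ we set $\Tr_n(s)=d(Y_a)^{-1}\Tr_{\bar Y_an}(1\otimes s)$, which is a faithful positive trace. It is enough to check Definition \ref{action} for $n=Y_am$, $x\in\C_{ba}$ and $s\in\End(xn)$. By using the trace condition for the objects $\bar Y_bxY_a$ and $\bar Y_aY_a$ of $\C_{00}$ we get, as needed,
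$$\Tr_{xn}(s)=\Tr_m(E_{Y_a}E_x(s))=\Tr_n(E_x(s)).$$

Finally, let $s:F_x\to F_y$ be flat, with $x,y\in\C_{ab}$. Then $F_{\bar Y_a}sF_{Y_b}$ is flat, and so it comes from a morphism $t$ of $\C_{00}$. It follows that $d(Y_a)d(Y_b)s$ comes from the morphism
$$(\bar r_{Y_a}^*\otimes1_y\otimes\bar r_{Y_b}^*)(1_{Y_a}\otimes t\otimes1_{\bar Y_b})(\bar r_{Y_a}\otimes1_x\otimes\bar r_{Y_b})$$
of $\C$. Thus $(\M,\Lambda)$ is a matrix model.
\end{proof}

\section{Transfer operators}

In this section we put the matrix models in a form where the absence of flat vectors is witnessed by a single matrix coefficient of $W_x$, the same one for every $x$.

\begin{definition}\label{normal}
Let $\Lambda$ be a connection.
\begin{enumerate}
\item $\Lambda$ is complete if $\Lambda_{ji}\neq0$ whenever $i,j$ have the same colour.

\item A base point is an isometric natural transformation $\iota:\id\to\Lambda$, not assumed to be a module transformation. Its transfer operators are
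$$T_x=(\iota^*F_x)W_x(F_x\iota)\in\End(F_x).$$

\item $(\M,\Lambda,\iota)$ is normal if $\Lambda$ is complete, and $1-T_x$ is invertible for every simple object $x$ which is not a unit.
\end{enumerate}
\end{definition}

As an example, let $\pi$ be as in Proposition \ref{examples} (2). Take $\Lambda=\mathbb C^K\otimes\mathbb C^K$, with the representation $\pi\otimes1$, and $\iota=K^{-1/2}\sum_ke_k\otimes e_k$. Then $T_u=(\id\otimes\,{\rm tr}\circ\pi)(u)$ is the matrix considered in \cite{bfs}, \cite{bb2}. A vector $\xi$ is fixed by $T_u$ exactly when $(\id\otimes\pi)(u)$ fixes $\xi\otimes\mathbb C^K$ pointwise, so this triple is normal.

\begin{proposition}\label{normalmodel}
If $(\M,\Lambda,\iota)$ is normal, then $(\M,\Lambda)$ is a matrix model.
\end{proposition}

\begin{proof}
If $s:F_{1_a}\to F_x$ is flat, then
$$T_xs=(\iota^*F_x)W_x(s\Lambda)\iota=(\iota^*F_x)(\Lambda s)\iota=s\,\iota^*\iota=s.$$
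So $s=0$ when $x$ is simple and not a unit, and Lemma \ref{basic} (1) applies.
\end{proof}

The converse is less immediate when $I$ has several elements, because a vector fixed by $T_x$ lives at a single vertex, while flatness is a global condition. The following remark will allow us to pass from one to the other.

\begin{lemma}\label{global}
Let $x\in\C_{aa}$, and let $m\in\M_a$ contain all the simple objects of $\M_a$. If $\zeta:m\to xm$ satisfies $(xv)\zeta=\zeta v$ for all $v\in\End(m)$, then $\zeta=\eta_m$ for some natural transformation $\eta:F_{1_a}\to F_x$.
\end{lemma}

\begin{proof}
For $k\in I_a$ choose an isometry $u:k\to m$, and set $\eta_k=(xu^*)\zeta u$. If $u':k\to m$ is any morphism, the hypothesis with $v=u'u^*$ gives $\zeta u'=\zeta vu=(xu')\eta_k$. This says precisely that $\zeta=\eta_m$.
\end{proof}

\begin{theorem}\label{normalform}
If $\C$ has a matrix model, then it has a normal one, in which $\M$ is an indecomposable module category and $\Lambda$ contains $\id$ as a direct summand.
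\end{theorem}

\begin{proof}
Let $(\M,\Lambda)$ be a model. The graph of $\Lambda$ is connected on each $I_a$, so a large power of $\id\oplus\Lambda\oplus\bar\Lambda$ is complete. This power contains the connections $\id$ and $\Lambda$. We may therefore assume that $\Lambda$ is complete and contains $\id$.

\medskip

{\em Step 1: the base point.} Put $\Theta=\Lambda^2$, and let $R:\id\to\bar\Theta\Theta$ be as in Lemma \ref{basic} (2). Then $c=R^*R$ is a positive function on $I$. Being a module transformation, it is constant on each indecomposable summand of $\M$. Choose unitaries $v_1,\ldots,v_n$ which span the algebra $\End(\Theta)=\oplus_i\End(\Theta i)$, and set
$$R_v=(\bar\Theta v)R,\qquad\Lambda'=(\bar\Theta\Theta)^{\oplus n},\qquad\iota=(nc)^{-1/2}(R_{v_1},\ldots,R_{v_n}).$$
The connection $\Lambda'$ is complete and contains $\id$, and $\iota$ is a base point for it.

\medskip

{\em Step 2: a fixed vector gives an intertwiner.} Assume that $x$ is simple and that $1-T_x$ is not invertible. Then $T_x$ fixes a nonzero $\xi:j\to xi$, for some $i,j\in I$. Since $W_x(F_x\iota)$ and $\iota F_x$ are isometries, they must agree on $\xi$. Taking components, and using linearity in $v$, we obtain
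$$W_x^{\bar\Theta\Theta}(F_xR_v)\,\xi=(R_vF_x)\,\xi,\qquad\forall v\in\End(\Theta).$$
Set $v^x=W_x^\Theta(F_xv)(W_x^\Theta)^*$. Since $R$ is a module transformation, the left side equals $\bar\Theta(v^x_i\,\Theta(\xi))R_j$. By naturality the right side equals $\bar\Theta(\Theta(\xi)v_j)R_j$. The map $t\to\bar\Theta(t)R_j$ is the adjunction isomorphism, so $v_i^x\,\Theta(\xi)=\Theta(\xi)v_j$.

Let us rewrite this in terms of the following two morphisms, which are nonzero because $\Lambda$ is a faithful functor:
$$\xi_1=W_{x,i}^*\,\Lambda(\xi):\Lambda j\to x\Lambda i,\qquad\xi_2=W_{x,\Lambda i}^*\,\Lambda(\xi_1):\Theta j\to x\Theta i.$$
We have $\xi_2=(W^\Theta_{x,i})^*\Theta(\xi)$, so our equation reads
$$(xv_i)\,\xi_2=\xi_2\,v_j,\qquad\forall v\in\End(\Theta).$$
By taking $v_j=1$ and $v_k=0$ for $k\neq j$, we see that $i=j$. In particular $x\in\C_{aa}$, where $a$ is the colour of $i$, and $\xi_2$ intertwines all of $\End(\Theta i)$.

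\medskip

{\em Step 3: the intertwiner is flat.} For $v\in\End(\Lambda i)$, naturality of $W_x$ gives
$$W^*_{x,\Lambda i}\,\Lambda((xv)\xi_1)=(x\Lambda(v))\,\xi_2=\xi_2\,\Lambda(v)=W^*_{x,\Lambda i}\,\Lambda(\xi_1v).$$
Thus $\xi_1$ intertwines $\End(\Lambda i)$. Both $\Lambda i$ and $\Theta i$ contain all the simple objects of $\M_a$, so Lemma \ref{global} gives $\xi_1=\eta_{\Lambda i}$ and $\xi_2=\eta'_{\Theta i}$, for certain $\eta,\eta':F_{1_a}\to F_x$.

The definition of $\xi_2$ now says that the natural transformations $W_x(\eta'\Lambda)$ and $\Lambda\eta$ agree on the object $\Lambda i$. They agree therefore on all of $\M_a$. Restricting to the summand $\id\subset\Lambda$ gives $\eta'=\eta$. So $\eta$ is flat and nonzero, and since $(\M,\Lambda)$ is a model, $x=1_a$. This proves that $(\M,\Lambda',\iota)$ is normal.

\medskip

{\em Step 4: indecomposability.} Let $\M'$ be an indecomposable summand of $\M$. The compression of $\Lambda'$ to $\M'$ is a complete connection containing $\id$. It contains the vectors $\iota_i\in\Lambda'_{ii}$, for $i\in\M'$, and the resulting transfer operators are restrictions of the previous ones. So this triple is normal too, and it is a model by Proposition \ref{normalmodel}.
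\end{proof}

\section{Commuting squares}

We follow the conventions of \cite{npo}. A \emph{Markov cell} is a nondegenerate commuting square of finite dimensional tracial $C^*$-algebras
$$\begin{matrix}A_{10}&\subset&A_{11}\\ \cup&&\cup\\ A_{00}&\subset&A_{01}\end{matrix}$$
whose inclusions are Markov, with connected graphs, the horizontal index being greater than $1$. Iterating the basic construction horizontally gives an extremal hyperfinite subfactor $N\subset M$.

The standard invariant of an extremal subfactor is regarded as the pair $(\C,X)$, where $X\in\C_{10}$ is the bimodule $L^2(M)$, and $\C$ is the two-coloured category that it generates. We say that $(\C,X)$ \emph{comes from a Markov cell} if it is isomorphic to the standard invariant of a subfactor constructed as above.

We need Ocneanu's description of this invariant. A \emph{biunitary connection} consists of four weighted categories of type $\Hilb^I$, four functors
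$$X:\M_0\to\M_1,\qquad X':\M'_0\to\M'_1,\qquad\Lambda_a:\M_a\to\M'_a\quad(a=0,1),$$
and a unitary $W:X'\Lambda_0\to\Lambda_1X$, subject to two conditions:
\begin{enumerate}
\item The four bipartite graphs are connected, and the weights are Perron-Frobenius vectors for them. The eigenvalue is the same for $X,X'$, and it is the same, and greater than $1$, for $\Lambda_0,\Lambda_1$.

\item The map $\bar W:\bar X'\Lambda_1\to\Lambda_0\bar X$, obtained from $W^*$ by using the unitary adjunctions for $X$ and $X'$, is unitary too.
\end{enumerate}

The following is Ocneanu's compactness theorem. See \cite{eka}, \cite[\S5.7]{jsu}, and, for the formulation in terms of intertwiners, \cite[\S3]{aha}.

\begin{theorem}\label{ocneanu}
The four inclusions of a Markov cell define a biunitary connection, and all biunitary connections arise in this way. The standard invariant of the cell is the category generated by $(X,X',W)$ and its conjugate $(\bar X,\bar X',\bar W)$, where the morphisms between two composites $(x,x',W_x)$ and $(y,y',W_y)$ are the pairs of natural transformations
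$$s:x\to y,\qquad s':x'\to y',\qquad\text{such that}\qquad W_y(s'\Lambda)=(\Lambda s)W_x.$$
The unitary adjunctions for $X,X'$ form a standard solution of the conjugate equations.
\end{theorem}

By combining this with the previous sections, we obtain:

\begin{theorem}\label{cells}
For a standard invariant $(\C,X)$, the following are equivalent:
\begin{enumerate}
\item $(\C,X)$ comes from a Markov cell.

\item $\C$ has a matrix model.

\item Some, or any, tensor category Morita equivalent to $\C_{00}$ has a matrix model.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence $(2)\iff(3)$ is Proposition \ref{morita}.

$(1)\implies(2)$. By Theorem \ref{ocneanu} we have tracial actions of $\C$ on $\M=\M_0\oplus\M_1$ and on $\M'=\M_0'\oplus\M_1'$, and a unitary module functor $\Lambda:\M\to\M'$. Extend $\Lambda$ by zero to a connection on $\M\oplus\M'$. Its flat transformations are exactly the pairs $(s,s')$ in Theorem \ref{ocneanu}, so we have a matrix model.

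$(2)\implies(1)$. Take a model $(\M,\Lambda)$ as in Theorem \ref{normalform}, and add to $\Lambda$ one more copy of $\id$. We claim that $F_X$, taken twice, the restrictions $\Lambda_0,\Lambda_1$ of $\Lambda$, and the unitary $W_X$ form a biunitary connection.

The graphs of $\Lambda_0,\Lambda_1$ are complete. The graph of $F_X$ is connected, since $X$ generates $\C$ and $\M$ is indecomposable. Let $A$ be its symmetric adjacency matrix, on the vertex set $I$. Definition \ref{action} with $s=1$ gives $A\mu=d(X)\mu$. The matrix $L=(\dim\Lambda_{ji})$ commutes with $A$, and so does $L^t$. The Perron-Frobenius eigenspace of $A$ being one-dimensional, we get $L\mu=L^t\mu=\lambda\mu$ for some $\lambda$, and $\lambda\geq2$. This proves the first condition.

The action being tracial, $F_{\bar X}$ with $r_X,\bar r_X$ is the unitary adjoint of $F_X$. Since $r_X,\bar r_X$ are flat, we have $\bar W=W_{\bar X}$, which is unitary. This proves the claim.

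Finally, if $(s,s')$ is as in Theorem \ref{ocneanu}, then restricting to the summand $\id\subset\Lambda$ gives $s=s'$. So $s$ is flat, and comes from $\C$. The corresponding cell has therefore standard invariant $(\C,X)$.
\end{proof}

\section{Free products}

Let $\C_1,\C_2$ be tensor categories. A \emph{reduced word} is a sequence $w=z_1\ldots z_n$, with $n\geq1$, of simple objects different from the unit, taken alternately in $\C_1$ and in $\C_2$. If $\C_1,\C_2$ are full subcategories of a tensor category, they are called \emph{free} when $\Hom(1,w)=0$ for every reduced word. In this case all morphisms between tensor words are spanned by noncrossing diagrams labelled by morphisms of $\C_1$ and $\C_2$. So the category that they generate depends only on $\C_1,\C_2$. It is the free product $\C_1*\C_2$, see \cite{bj2}, \cite{gjr}.

Assume that $\C_k$ has a normal matrix model $(\M_k,\Lambda_k,\iota_k)$, for $k=1,2$. We set
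$$\M=\M_1\boxtimes\M_2=\Hilb^{I_1\times I_2},\qquad\Lambda=(\Lambda_1\boxtimes\Lambda_2)\oplus\id,$$
with the product weight. Each $\C_k$ acts tracially on $\M$, through its own factor. The functor $\Lambda$ is a complete connection for each of these actions, with $W_z$ acting through $\Lambda_k$ on the first summand, and trivially on the second one.

Consider now the two isometries
$$e_\pm=\frac1{\sqrt2}\,(\iota_1\boxtimes\iota_2,\pm1):\id\to\Lambda.$$
They have orthogonal ranges. For $V:F\Lambda\to\Lambda F$ and signs $\alpha,\beta$ we write
$$[V]_{\alpha\beta}=(e_\alpha^*F)V(Fe_\beta)\in\End(F).$$

\begin{lemma}\label{corner}
If $z\neq1$ is a simple object of $\C_1$ or $\C_2$, then $[W_z]_{+-}=[W_z]_{-+}$, and this operator $S_z$ is invertible.
\end{lemma}

\begin{proof}
The first summand of $\Lambda$ contributes $T_z/2$, acting on the relevant factor of $\M$, and the second one contributes $\alpha\beta/2$. So $S_z=(T_z-1)/2$, which is invertible by normality.
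\end{proof}

We keep the connection of $\C_1$ as it is, and we rotate that of $\C_2$.

\begin{definition}\label{deform}
With $p_\pm=e_\pm e_\pm^*$ and $q\in\mathbb T$, consider the unitary
$$g_q=q\,p_++q^{-1}p_-+(1-p_+-p_-)\in\End(\Lambda).$$
We set $W_x^q=W_x$ for $x\in\C_1$, and $W_y^q=(g_qF_y)W_y(F_yg_q^{-1})$ for $y\in\C_2$. For a word $w=z_1\ldots z_n$ we set $F_w=F_{z_1}\ldots F_{z_n}$, and we define $W_w^q:F_w\Lambda\to\Lambda F_w$ by multiplicativity.
\end{definition}

For every $q$, the unitaries $W^q$ make $\Lambda$ a connection for $\C_1$, and also for $\C_2$. The key point is the following computation.

\begin{lemma}\label{key}
Given a reduced word $w$, for all but finitely many $q\in\mathbb T$ there is no nonzero $s:\id\to F_w$ satisfying $W^q_w(s\Lambda)=\Lambda s$.
\end{lemma}

\begin{proof}
Write $w=z_1\ldots z_n$, and choose two signs as follows:
$$\alpha=\begin{cases}-&\text{if }z_1\in\C_1\\ +&\text{if }z_1\in\C_2\end{cases}\qquad\qquad\beta=\begin{cases}+&\text{if }z_n\in\C_1\\ -&\text{if }z_n\in\C_2\end{cases}$$
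If $s$ is as in the statement, then
$$[W_w^q]_{\alpha\beta}\,s=(e_\alpha^*F_w)W_w^q(s\Lambda)e_\beta=(e_\alpha^*F_w)(\Lambda s)e_\beta=\delta_{\alpha\beta}\,s.$$
It is therefore enough to prove that the Laurent polynomial
$$D_w(q)=\det\big([W_w^q]_{\alpha\beta}-\delta_{\alpha\beta}\big)$$
is not zero, the determinant being taken on the finite dimensional space $\oplus_{ji}(F_w)_{ji}$.

Let $l$ be the number of letters of $w$ belonging to $\C_2$. If $l=0$, then $w$ is a single letter of $\C_1$. We have $\alpha\neq\beta$, and $D_w=\det S_w\neq0$ by Lemma \ref{corner}.

Assume now $l\geq1$. For a letter $y\in\C_2$, the Laurent polynomial $W_y^q$ has degree at most $2$, and its coefficient of $q^2$ is
$$(p_+F_y)W_y(F_yp_-)=(e_+F_y)\,S_y\,(F_ye_-^*).$$
On the other hand $W_w^q$ is the product, for $k=1,\ldots,n$ from left to right, of the operators
$$F_{z_1}\ldots F_{z_{k-1}}W^q_{z_k}F_{z_{k+1}}\ldots F_{z_n}.$$
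So $[W_w^q]_{\alpha\beta}$ has degree at most $2l$, and its coefficient of $q^{2l}$ is obtained by taking the above top coefficient for each letter in $\C_2$.

In this product, each letter $x\in\C_1$ has $e_-^*$ immediately on its left and $e_+$ immediately on its right. These come from the neighbouring letters or, at the ends of the word, from our choice of $\alpha,\beta$. Such a letter contributes $[W_x]_{-+}=S_x$. If the first or the last letter is in $\C_2$, the remaining isometry cancels, by $e_+^*e_+=1$ or $e_-^*e_-=1$. The coefficient of $q^{2l}$ is therefore
$$S=\prod_{k=1}^nF_{z_1}\ldots F_{z_{k-1}}S_{z_k}F_{z_{k+1}}\ldots F_{z_n},$$
which is invertible by Lemma \ref{corner}. Since $l\geq1$, subtracting $\delta_{\alpha\beta}$ does not affect this coefficient. Hence $D_w$ has leading coefficient $\det S\neq0$.
\end{proof}

\begin{theorem}\label{free}
If $\C_1,\C_2$ have matrix models, then so does $\C_1*\C_2$. More precisely, Definition \ref{deform} produces such a model for all $q\in\mathbb T$ outside a countable set.
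\end{theorem}

\begin{proof}
By Theorem \ref{normalform} we may assume that the two models are normal. There are countably many reduced words, so outside a countable set the conclusion of Lemma \ref{key} holds for all of them. Fix such a $q$.

Let $\mathcal Z$ be the $C^*$-tensor category of pairs $(F,W)$, with $F:\M\to\M$ a functor and $W:F\Lambda\to\Lambda F$ a unitary, the morphisms being the flat natural transformations. It has direct sums and subobjects, and its unit is simple because $\Lambda$ is complete. We have unitary tensor functors $\C_k\to\mathcal Z$, given by $z\to(F_z,W_z^q)$.

Lemma \ref{key} for the words of length one, together with Lemma \ref{basic} (1), shows that these functors are fully faithful. Lemma \ref{key} for all the reduced words shows that their images are free. So the full subcategory of $\mathcal Z$ that they generate is $\C_1*\C_2$.

This subcategory acts on $\M$. The standard solutions of $\C_k$ remain standard in it, so the action is tracial on generators, and hence tracial. Finally $\Lambda$ is a connection for it, whose flat transformations are by construction its morphisms.
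\end{proof}

Observe that any $q\in\mathbb T$ which is transcendental over the countable field generated by the matrix entries of the $W_z$ and the $e_\pm$ will do.

We can now prove Theorem A. Let $N\subset P\subset M$ be extremal inclusions, and let $\C_1,\C_2$ be the categories of $P$-$P$ bimodules generated by $L^2(P)\otimes_NL^2(P)$ and by $L^2(M)$. When $\C_1,\C_2$ are free, the standard invariant of $N\subset M$ is the free composition $\mathcal G_1*\mathcal G_2$ of the invariants $\mathcal G_1,\mathcal G_2$ of $N\subset P$ and $P\subset M$. See \cite{bj1}, \cite{bj2}.

\begin{theorem}\label{composition}
The invariant $\mathcal G_1*\mathcal G_2$ comes from a Markov cell if and only if both $\mathcal G_1$ and $\mathcal G_2$ do. In particular, all free compositions of finitely many finite depth invariants, such as the Fuss-Catalan invariants $A_{n_1}*\ldots*A_{n_k}$, come from Markov cells.
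\end{theorem}

\begin{proof}
Consider the three-coloured category generated by $X_1={}_PL^2(P)_N$ and $X_2={}_ML^2(M)_P$. Its $P$-$P$ corner is $\C_1*\C_2$. Since $X_1\bar X_1$ and $\bar X_2X_2$ both contain the unit, its $N$-$N$ corner is generated by $\bar X_1\bar X_2X_2X_1$, so it is the $N$-$N$ category of $N\subset M$.

By Theorem \ref{cells}, the invariant $\mathcal G_1*\mathcal G_2$ comes therefore from a Markov cell if and only if $\C_1*\C_2$ has a matrix model. In the same way, $\mathcal G_k$ comes from a Markov cell if and only if $\C_k$ has a matrix model. One implication is now Theorem \ref{free}, and the other one follows by restriction. The last assertion follows by induction, starting from Proposition \ref{examples} (1).
\end{proof}

\begin{corollary}\label{small}
An irreducible standard invariant of index at most $21/4$ comes from a Markov cell, unless possibly it is a Temperley-Lieb invariant of index greater than $4$.
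\end{corollary}

\begin{proof}
By the classification results in \cite{po2}, \cite{jms}, \cite{amp}, the irreducible invariants of infinite depth in this range are the Temperley-Lieb ones of index at least $4$, the invariant $D_\infty=A_3*A_3$ of index $4$, and the invariants $A_3*A_4$, $A_4*A_3$ of index $3+\sqrt5$. The finite depth invariants and the free compositions are covered by Theorem \ref{composition}. The Temperley-Lieb invariant of index $4$ has $\C_{00}=\Rep(SO_3)$, and Proposition \ref{examples} (2) applies, with $\pi$ the evaluation at two topological generators of $SO_3$.
\end{proof}

The exception cannot simply be removed, because the index of a Markov cell is an algebraic integer. We record as well the quantum group form of Theorem \ref{free}.

\begin{theorem}\label{quantum}
If $\mathcal O(G_1)$ and $\mathcal O(G_2)$ have inner faithful $*$-representations, of dimensions $K_1$ and $K_2$, then $\mathcal O(G_1)*\mathcal O(G_2)$ has one of dimension $K_1^2K_2^2+1$.
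\end{theorem}

\begin{proof}
Use the normal models described after Definition \ref{normal}. Then $\M=\Hilb$, and $\Lambda$ is a Hilbert space of dimension $K_1^2K_2^2+1$, carrying $*$-representations $\rho_k$ of $\mathcal O(G_k)$. The unitaries $W^q$ are those associated to the representation $\rho_1*(g_q\rho_2g_q^{-1})$ of the free product. By \cite{wan}, the nontrivial irreducible corepresentations of the free product are the reduced words, of which only countably many occur here. By Lemma \ref{key}, for generic $q$ none of them has a flat vector. The representation is then inner faithful, by the criterion from \cite{bb1} used in Proposition \ref{examples}.
\end{proof}

\section{Group-type subfactors}

We turn now to the obstructions. Given a group $G$ and $\omega\in H^3(G,\mathbb T)$, let $\Hilb_G^\omega$ be the tensor category whose simple objects are the elements of $G$, with associator $\omega$.

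\begin{theorem}\label{pointed}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item $\Hilb_G^\omega$ has a matrix model.

\item $G$ embeds into some $U_n$, and $\omega$ is inflated from a finite quotient of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\implies(1)$. Let $\pi:G\to U_n$ be faithful, and assume that $\omega$ is inflated from a class $\omega'$ on a finite quotient $G'$. Then $\Hilb_G^\omega$ acts on $\M=\Hilb_{G'}^{\omega'}$ by left multiplication, and the action is tracial for the constant weight. The right multiplication by the sum of the simple objects is a complete connection. Add to it the connection $\id\otimes\mathbb C^n$, with $W_g$ given by $\pi(g)$. A nonzero flat $\id\to F_g$ forces $\pi(g)=1$, so $g=1$. By Lemma \ref{basic} (1) we have a model.

\medskip

$(1)\implies(2)$. By Theorem \ref{normalform} we have a model $(\Hilb^I,\Lambda)$ with $\Lambda$ complete. Each $F_g$ is an equivalence, so it consists of a permutation $i\to gi$ of $I$ and of lines $(F_g)_{gi,i}$. Let $E$ be the set of pairs $(g,\xi)$, where $\xi=(\xi_i)$ is a family of unit vectors in these lines, taken up to a common scalar.

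The isomorphisms $F_gF_h\simeq F_{gh}$ give a product on $E$. It is associative, because the associator is a scalar, and we obtain a group extension
$$1\to A\to E\to G\to1,\qquad A=\mathbb T^I/\mathbb T.$$
Choose a family $\xi^g$ for each $g$, and write $\xi^g\xi^h=\psi(g,h)\xi^{gh}$ with $\psi(g,h)\in\mathbb T^I$. The coherence of the action says that the coboundary of $\psi$ is $\omega^{\pm1}$. In other words, $\omega^{\pm1}$ is the image of the class of $E$ under the connecting map $H^2(G,A)\to H^3(G,\mathbb T)$.

Define a unitary $\sigma(g,\xi)$ on the Hilbert space $\oplus_{ji}\Lambda_{ji}$ by
$$W_g(\xi_j\otimes v)=\sigma(g,\xi)v\otimes\xi_i,\qquad v\in\Lambda_{ji}.$$
By multiplicativity of $W$, this is a representation of $E$. If $\sigma(g,\xi)=1$, then $g$ fixes each $i$, because $\Lambda_{ii}\neq0$, and $\xi$ is a flat transformation $\id\to F_g$. So $g=1$ and $\xi$ is constant. Thus $\sigma$ is faithful, and we may regard $E$ as a dense subgroup of a compact Lie group $L$, in which $A$ is a closed normal torus. In particular $G=E/A$ embeds into the compact Lie group $L/A$, and hence into some $U_n$.

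It remains to deal with $\omega$. The torus $A$ is central in the identity component $L^0$. Let $Z$ be the identity component of the centre of $L^0$. By Maschke's theorem over $\mathbb Q$, applied to the finite group $L/L^0$, there is an $L$-invariant subtorus $Z'$ with $Z=AZ'$ and $A\cap Z'$ finite. Then $B=Z'[L^0,L^0]$ is normal in $L$, we have $L^0=AB$, and $A\cap B$ is finite.

Since $A\subset E$, we have $E\cap L^0=A(E\cap B)$. So $E\cap B$ maps onto a finite index subgroup of $G$, with finite kernel $A\cap B$. It is therefore a finitely generated linear group, and it is residually finite by Malcev's theorem \cite{mal}. We can then choose a characteristic subgroup $E_1\subset E\cap B$, of finite index, which meets $A$ trivially and acts trivially on $I$.

The group $E_1$ is normal in $E$, and its image $G_1$ has finite index in $G$. The extension $E$ is the pullback of the extension $E/E_1$ of $G/G_1$ by $A$. Since $1\to\mathbb T\to\mathbb T^I\to A\to1$ is a sequence of $G/G_1$-modules, naturality of the connecting map shows that $\omega$ is inflated from $G/G_1$.
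\end{proof}

As a first consequence, the Tits alternative holds for all the groups which are visible in the standard invariant of a Markov cell.

\begin{corollary}\label{tits}
Let $(\C,X)$ come from a Markov cell, and let $G$ be a finitely generated group of invertible objects in a tensor category Morita equivalent to $\C_{00}$. Then $G$ embeds into some $U_n$. In particular, $G$ is virtually abelian or contains a nonabelian free group.
\end{corollary}

\begin{proof}
The subcategory generated by $G$ is of the form $\Hilb_G^\omega$, and it has a matrix model by Theorem \ref{cells}. So $G\subset U_n$. If $G$ contains no nonabelian free group, then it is virtually solvable \cite{tit}. The identity component of its closure is then a torus.
\end{proof}

We recall the two families of subfactors in Theorem B. Let $P$ be a ${\rm II}_1$ factor.
\begin{enumerate}
\item Given automorphisms $\theta_1=\id,\theta_2,\ldots,\theta_n$ of $P$, the diagonal subfactor is the image of $P\to M_n(P)$, $x\to{\rm diag}(\theta_i(x))$. Here $G$ is the subgroup of ${\rm Out}(P)$ generated by the $\theta_i$. See \cite{po2}.

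\item Given outer actions of finite groups $H,K$ on $P$, the Bisch-Haagerup subfactor is $P^H\subset P\rtimes K$. Here $G$ is the subgroup of ${\rm Out}(P)$ generated by $H,K$. See \cite{bha}.
\end{enumerate}
In both cases $\omega\in H^3(G,\mathbb T)$ is the obstruction of $G\subset{\rm Out}(P)$, and the standard invariant is amenable if and only if $G$ is amenable \cite{po2}, \cite{bha}.

\begin{theorem}\label{grouptype}
Let $\mathcal G$ be the standard invariant of one of these subfactors.
\begin{enumerate}
\item $\mathcal G$ comes from a Markov cell if and only if $G$ embeds into some $U_n$ and $\omega$ is inflated from a finite quotient of $G$.

\item If $\mathcal G$ is amenable, the first condition means that $G$ is virtually abelian.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The $P$-$P$ bimodules associated to the elements of $G$ generate $\Hilb_G^\omega$. In the diagonal case this is the category $\C_{00}$. In the Bisch-Haagerup case it is the middle corner of the three-coloured category of $P^H\subset P\subset P\rtimes K$, so it is Morita equivalent to $\C_{00}$, as in the proof of Theorem \ref{composition}. The result follows from Theorem \ref{cells} and Theorem \ref{pointed}.

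(2) A finitely generated amenable subgroup of $U_n$ is virtually abelian, as in Corollary \ref{tits}. Conversely, a finitely generated virtually abelian group has a faithful finite dimensional unitary representation, induced from an abelian subgroup of finite index.
\end{proof}

In particular, no group of intermediate growth can occur. But the obstruction is already present in polynomial growth, at an index close to that in Corollary \ref{small}.

\begin{proposition}\label{six}
Let $F$ be the commutator subgroup of $\mathbb Z_2*\mathbb Z_3$, and let
$$G=(\mathbb Z_2*\mathbb Z_3)/[F,[F,F]]$$
act outerly on the hyperfinite factor $R$. Then $R^{\mathbb Z_2}\subset R\rtimes\mathbb Z_3$ is an irreducible amenable subfactor of index $6$, whose standard invariant comes from no Markov cell.
\end{proposition}

\begin{proof}
The group $F$ is free of rank $2$, and has index $6$. So $G$ contains the Heisenberg group $F/[F,[F,F]]$ with index $6$. It has polynomial growth, and it is not virtually abelian. The subgroups $\mathbb Z_2,\mathbb Z_3$ embed into $G$ and intersect trivially, so the subfactor is irreducible \cite{bha}. We conclude by Theorem \ref{grouptype}.
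\end{proof}

Finally, the condition on $\omega$ is not implied by the one on $G$. For $G=\mathbb Z^3$ we have $H^3(G,\mathbb T)=\mathbb T$, the classes being given by $\omega_z(a,b,c)=z^{a_1b_2c_3}$, and $\omega_z$ is inflated from a finite quotient exactly when $z$ is a root of unity. The corresponding diagonal subfactors all have the same weighted principal graphs. Thus these graphs do not decide whether a standard invariant comes from a Markov cell.

\end{document}
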